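# Minimal cuts and isoperimetry in random interlacements in the low-intensity regime

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the flow constant, or surface tension, of random interlacements on $\mathbb Z^d$, $d\ge4$, as the intensity $u$ tends to zero. In every direction it is asymptotic to $\frac{\pi}{12}u^{3/2}/\sqrt{\log(1/u)}$ when $d=4$, and to a constant times $u^{3/2}$ when $d\ge5$. We also find the sharp isoperimetric constant, and show that isoperimetric sets are asymptotically Euclidean balls. The constants come from a cut problem on a tree, whose basic case is solved by the standing wave of the Allen–Cahn equation.

## 1. Introduction

Random interlacements at level $u>0$ [Sz] is a Poisson cloud of doubly infinite simple random walk trajectories in $\mathbb Z^d$. Let $\ell_e$ be the total number of traversals of the edge $e$. The edges with $\ell_e\ge1$ span the interlacements graph $\mathcal I^u$, which is infinite and connected and has vertex density $\varrho_u\asymp u$.

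The geometry of $\mathcal I^u$ is expected to become Euclidean as $u\to0$. Earlier work tests this on lengths. Černý and Popov [CP] proved a shape theorem for the chemical distance and asked about the shape at small $u$. For $d\ge5$, Hernández-Torres, Procaccia and Rosenthal [HPR] placed the time constant between $cu^{-1/2+\varepsilon}$ and $Cu^{-1/2}$. Hernández-Torres, Li, Procaccia and Shiraishi [HLPS] then proved, again for $d\ge5$, that the normalized shape tends to a ball. Their comparison with a rotated lattice does not identify the scale.

We treat areas, for which we obtain isotropy, the scale and the constant, including in the critical dimension four. We allow two choices of edge weights: **unit weights** $c_e=\mathbf 1_{\{\ell_e\ge1\}}$, which describe the graph $\mathcal I^u$, and **traversal weights** $c_e=\ell_e$. For $S\subset\mathbb Z^d$, let $w(S)$ be the total weight of its edge boundary $\partial S$. Let $w(S;Q)$ be the part carried by edges meeting $Q$.

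Fix a unit vector $v$ and a cube $Q$ of side $R$, centred at the origin, with a face normal to $v$. Let $\tau_R(v)$ be the minimum of $w(S;Q)$ over sets $S$ that agree with $\{x\cdot v<0\}$ outside $Q$. The **flow constant** is
$$\beta_u(v)=\lim_{R\to\infty}R^{1-d}\,\mathbb E\,\tau_R(v).$$
The limit exists and does not depend on the centre of the cube. This is the usual subadditivity argument, which needs only stationarity and $\mathbb Ec_e<\infty$. The associated **Wulff crystal** is $K^u=\{x:x\cdot v\le\beta_u(v)\text{ for all unit }v\}$.

For $d\ge5$, let $\gamma_d$ be the asymptotic capacity per step of the random walk range.

**Theorem 1.** *Let $d\ge4$. For either choice of weights, $\beta_u(v)/\beta^*_u\to1$ as $u\to0$, uniformly in $v$, where*
$$\beta_u^*=\frac{\pi}{12}\,\frac{u^{3/2}}{\sqrt{\log(1/u)}}\quad(d=4),\qquad\qquad \beta_u^*=\sigma\sqrt{\frac{\gamma_d}{2d}}\;u^{3/2}\quad(d\ge5).$$
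*Here $\sigma=2/3$ for traversal weights. For unit weights, $\sigma=\sigma(\lambda_d)\in[1/3,2/3]$ is defined in Sections 3 and 4. In particular, $K^u/\beta_u^*$ converges to the Euclidean unit ball.*

Let $\omega_d$ be the volume of the unit ball.

**Theorem 2.** *Let $d\ge4$, $0<V<\omega_d$ and $\eta>0$. Minimize $w(S)$ over the sets $S\subset\mathcal I^u\cap[-R,R]^d$ with at least $V\varrho_uR^d$ vertices. With probability tending to one as first $R\to\infty$ and then $u\to0$, every minimizer satisfies*
$$\left|\frac{w(S)}{\beta_u^*R^{d-1}}-d\,\omega_d^{1/d}V^{(d-1)/d}\right|\le\eta\qquad\text{and}\qquad|S\,\triangle\,(\mathcal I^u\cap B)|\le\eta\varrho_uR^d$$
*for some Euclidean ball $B$ of volume $VR^d$.*

**Remark 1.1.** A trajectory meets another one about every $n$ steps, with $n$ as in (2.4) below. Severing the stretches between meetings whose ends lie on opposite sides of a hyperplane costs $u/\sqrt{2dn}$ per unit area. For traversal weights, and for both weights when $d=4$, the optimal cut saves exactly one third of this cost.

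**Remark 1.2.** Dimension three is not covered, since the graph is not tree-like there at the relevant scale. For unit weights and $d\ge5$ we have a variational formula for $\sigma$, but no closed form. We do not address the conjecture of [HPR] on the scale of the time constant.

The flow constant goes back to Kesten [Ke]. In supercritical Bernoulli percolation, isoperimetric sets are Wulff crystals [BLPR, Go, De], which are conjectured to become round at criticality. Such rounding was proved on the triangular lattice in [DC, Ya]. For interlacements, isoperimetric inequalities with unspecified $u$-dependent constants appear in [PRS].

### 1.1. Proof strategy

Contracting each meeting of two trajectories to a vertex gives a graph that we call the skeleton. It converges locally to a tree whose edges carry independent Brownian paths. On that tree, cuts and flows are in exact duality.

**1.1.1. Upper bound.** We transfer a nearly optimal potential from the tree to $\mathcal I^u$ and cut along its level sets.

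**1.1.2. Lower bound.** We transfer an optimal flow. It shows that the local weight of any cut dominates the gradient of the smoothed density of the set it bounds. An expansion estimate and a multi-scale renormalization then replace the cut by a smooth hypersurface of controlled area.

Several ideas are borrowed. Solving an optimization problem through a distributional recursion on a tree follows Aldous [Al]. Our recursion is the stationary form of the majority vote of Etheridge, Freeman and Penington [EFP]. Minkowski sums of ranges are related to capacity in [AOSS]. The sprinkling and renormalization arguments are in the style of [Sz, PT, DRS, ABS].

### 1.2. Organization of the paper

Sections 2 and 3 contain background and intersection estimates. Section 4 solves the problem on the tree, and Section 5 proves convergence of the skeleton. The upper bound is in Section 6. Section 7 gives a local lower bound, and Section 8 completes both proofs.

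## 2. Background and notation

Throughout, $d\ge4$. The constants $c,C$ may change from line to line and never depend on $u$. "With high probability" refers to $u\to0$.

### 2.1. Random walks

Let $X$ be simple random walk, with kernel $p_t$ and Green function $G$. We use two standard facts. For a finite set $K$ and a measure $\alpha$ on $K$,
$$\sup_y\mathbf P_y\big(X[t,\infty)\cap K\ne\emptyset\big)\le C\operatorname{cap}(K)\,t^{1-d/2},\tag{2.1}$$
$$\operatorname{cap}(K)\ge\frac{\alpha(K)^2}{\mathcal E(\alpha)},\qquad\mathcal E(\alpha)=\sum_{x,y}\alpha(x)G(x,y)\alpha(y).\tag{2.2}$$
We also quote three results.

- **(R1)** The mean $\mathsf C_m=\mathbf E\operatorname{cap}(X[0,m])$ is asymptotic to $\gamma_dm$ with $\gamma_d>0$ if $d\ge5$ [JO], and to $\frac{\pi^2}{8}m/\log m$ if $d=4$ [ASS].
- **(R2)** Fix $0<a<a'$. With probability tending to one as $m\to\infty$, some $t\in[am,a'm]$ is a cut time, meaning that $X[0,t]\cap X[t+1,\infty)=\emptyset$. For $d=4$ this follows from [La, Lemma 7.7.4]. For $d\ge5$, cut times have positive density by the ergodic theorem.
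- **(R3)** For independent walks from the origin of $\mathbb Z^4$, the probability that $X^1[1,l]$ avoids $X^2[1,l]\cup X^3[1,l]$ is at most $C/\log l$ [La, Theorem 3.5.1].

### 2.2. Random interlacements and scales

The number of trajectories hitting $K$ is Poisson with mean $u\operatorname{cap}(K)$. After their first entrance, they are independent simple random walks. For a nonnegative functional $H$,
$$\mathbb E\sum_{\text{trajectories }\omega}\ \sum_{t\in\mathbb Z}H(\omega(t+\cdot))=u\sum_x\mathbf E_x^{\leftrightarrow}H,\tag{2.3}$$
where $\mathbf P_x^\leftrightarrow$ is the law of the two-sided walk through $x$ (see [HLPS, (8)]). Set
$$n=\frac1{\gamma_du}\quad(d\ge5),\qquad n=\frac{8\log(1/u)}{\pi^2u}\quad(d=4),\qquad N=un^{d/2-1}.\tag{2.4}$$
Then $u\mathsf C_{\lfloor\epsilon n\rfloor}\to\epsilon$ for fixed $\epsilon>0$, and $N\ge c\log n$.

Let $\mu(x)=\frac12\sum_{e\ni x}\ell_e$ be the number of visits to $x$. It has mean $u$. By (2.3), both $\mu$ and $\mathbf 1_{\mathcal I^u}$ have covariances at most $2uG(x,y)$. Hence, for a cube $Q$ of side $L\ge c\sqrt n$,
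$$\operatorname{Var}\mu(Q)+\operatorname{Var}|\mathcal I^u\cap Q|\le CuL^{d+2}=o(u^2L^{2d}).\tag{2.5}$$

### 2.3. Decoupling

We need a sprinkling inequality for the counts $\ell_e$, and include its short proof.

**Lemma 2.1.** *Let $s\in(0,1)$. Let $B_1,\dots,B_J$ be balls of radius $r\ge1$ at mutual distance at least $Kr$, where $K\ge CJ/s$. Let $A_i$ be increasing events depending on the counts $\ell_e$ inside $B_i$. Then*
$$\mathbb P^u\Big(\bigcap_iA_i\Big)\le\prod_i\mathbb P^{(1+s)u}(A_i)+CJe^{-csur^{d-2}}.$$
*For decreasing events the same holds with $1-s$ in place of $1+s$.*

*Proof.* Let $U_i$ be the concentric ball of radius $Kr/3$. Let $e_i(x)$ be the probability that the walk from $x\in B_i$ leaves $U_i$ before returning to $B_i$. Let $\nu_i$ be the measure on walks started from $e_i$ and stopped on leaving $U_i$, and put $\nu=\sum_i\nu_i$. Its mass is $|\nu|\asymp Jr^{d-2}$.

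From outside $\bigcup U_i$, the walk enters $\bigcup B_i$ at $x\in B_i$ with probability at most $C(Kr)^{2-d}e_i(x)$. To see this, decompose at the last visit to the sphere of radius $Kr/6$ around $B_i$ and reverse time.

Put $q=CJK^{2-d}$. Trajectories making exactly one excursion from some $B_i$ to the exterior of $U_i$ have intensity between $(1-q)^2u\nu$ and $u\nu$. Those making $k\ge2$ excursions have intensity at most $u|\nu|q^{k-1}(\nu/|\nu|)^{\otimes k}$. So the excursions of the latter are dominated by $Z$ independent samples from $\nu/|\nu|$, where $\mathbb Ee^Z\le e^{Cqu|\nu|}$.

Therefore, except with probability $Ce^{-csu|\nu|}$, the excursions are sandwiched between Poisson processes of intensities $(1\pm s/3)u\nu$. These are independent over $i$. Applying the same statement to each ball alone, at level $(1\pm s)u$, finishes the proof. ∎

## 3. Estimates on the intersections of random walks

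Let $X,X'$ be independent walks of $m$ steps, with ranges $\mathcal R,\mathcal R'$. The size of the Minkowski difference $\mathcal R-\mathcal R'$ is the number of translates of $\mathcal R'$ that meet $\mathcal R$. Let $\mathsf A_m=\mathbf E|\mathcal R-\mathcal R'|$.

**Lemma 3.1.** *We have $\mathsf A_m\sim m\mathsf C_m$. For each $\eta>0$, the probabilities of $\{\operatorname{cap}(\mathcal R)>(1+\eta)\mathsf C_m\}$ and $\{|\mathcal R-\mathcal R'|>(1+\eta)\mathsf A_m\}$ decay faster than any power of $m$. Consequently $|\mathcal R-\mathcal R'|/\mathsf A_m\to1$ in every $L^q$, $q<\infty$.*

*Proof.* Cut each walk into $k=\lceil\log^5m\rceil$ nearly equal pieces $\mathcal R_i,\mathcal R'_j$. We have $\operatorname{cap}(\mathcal R)\le\sum_i\operatorname{cap}(\mathcal R_i)$. The sum has mean asymptotic to $\mathsf C_m$, and its terms are independent and at most $Cm/k$. Hoeffding's inequality bounds the first probability by $e^{-c\eta^2\log^3m}$.

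Fix a finite set $K$. Summed over starting points, the probability that the last visit to $K$ occurs at a given time equals $\operatorname{cap}(K)$. Together with (2.1), this gives
$$(m+1)\operatorname{cap}(K)\le\mathbf E|K-\mathcal R'|\le\frac{((1+\delta)m+1)\operatorname{cap}(K)}{1-C\operatorname{cap}(K)(\delta m)^{1-d/2}}\tag{3.1}$$
whenever the denominator is positive. Since $\mathsf C_m=o(m^{d/2-1})$, we get $\mathsf A_m\sim m\mathsf C_m$.

Finally, $|\mathcal R-\mathcal R'|\le\sum_{i,j}|\mathcal R_i-\mathcal R'_j|$. This sum has mean asymptotic to $\mathsf A_m$, and it changes by at most $Cm^2/k$ when one piece is changed. McDiarmid's inequality gives the second bound. The last assertion follows from this upper tail and the value of the mean. ∎

For two intersecting paths, a **bottleneck** is an edge whose removal from the union of their traces separates the four endpoints into two pairs. Cuts made by bridges do not cross, so at most one of the three pairings can occur. Let $h_j$, $j=1,2,3$, count the translates of $X'$ that meet $X$ with a bottleneck of the $j$-th pairing.

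**Lemma 3.2.** *Each $h_j/\mathsf A_m$ converges in $L^1$ to a constant. The sum $\lambda_d$ of these constants is zero when $d=4$.*

*Proof for $d\ge5$.* Write $h_j=\sum_{s,t}I_{s,t}$. Here $I_{s,t}$ indicates that, for the translation making $X(s)=X'(t)$, the pair $(s,t)$ is the lexicographically first intersection and the $j$-th pairing occurs.

Seen from this intersection, the paths are four independent arms. Infinite arms have finitely many mutual intersections and infinitely many cut times. Hence $I_{s,t}$ stabilizes almost surely as the four lengths grow. So for $K\le s,t\le m-K$ it is close in $L^1$ to its value for arms truncated at a large length $K$. The truncated variables are independent when $|s-s'|,|t-t'|>2K$, and Chebyshev's inequality applies.

*Proof for $d=4$.* Let $q(l)$ be the probability that $X^1[1,l]\cup X^2[1,l]$ avoids $X^3[1,l]\cup X^4[1,l]$, for four walks from the origin. Let $Z_1,Z_2,Z_{12}$ be the conditional probabilities that $X^3[1,l]$ avoids $X^1[1,l]$, $X^2[1,l]$, and both. Then $\mathbf EZ_{12}=\mathbf EZ_1^2=:F\le C/\log l$ by (R3). Also $Z_{12}\le Z_1\wedge Z_2$, with $Z_1,Z_2$ independent. Thus $q(l)=\mathbf EZ_{12}^2\le\delta F+\delta^{-4}F^2$ for all $\delta>0$, and so
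$$q(l)\le C(\log l)^{-6/5}.$$

Suppose both paths cross a bottleneck, and let $y$ be one of its endpoints. Consider the four arms before the first visits and after the last visits to $y$. After its first step, each arm stays on one side of the bottleneck, and there are two arms on each side. Sum over the four visit times; the two loops in between contribute $G(0,0)^2$. The expected number of such translations is at most $Cm^2q(\sqrt m)+Cm^{3/2}=o(\mathsf A_m)$.

Otherwise one path, say $X'$, does not cross the bottleneck. It then misses the **spine** $\mathcal S$ of $X$, the set of vertices that no single edge of the trace of $X$ separates from both endpoints of $X$. By (3.1), it remains to prove that $\mathbf E\operatorname{cap}(\mathcal S)\ge(1-o(1))\mathsf C_m$.

A vertex outside $\mathcal S$ lies beyond a bridge $xy$ with $x\in\mathcal S$. Each visit to it belongs to an excursion from $y$ to $y$ beyond this bridge. Call the visit *deep* if that excursion has length $l\ge l_0$. The first and last thirds of the excursion avoid the arms before the first and after the last visit to $y$. Closing the middle third costs $Cl^{-2}$. Summing as before, the expected number of deep times is at most
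$$Cm\sum_{l_0\le l\le m}l^{-1}q\big(\tfrac l3\wedge\sqrt m\big)+C\sqrt m\log m\le Cm(\log l_0)^{-1/5}+o(m).$$

For each time $t$ that is not deep, put a unit mass at a point of $\mathcal S$ within distance $l_0+1$ of $X(t)$. Call the resulting measure $\alpha$. Moving two points by this much changes $G$ by at most $C(l_0)(1+\text{distance})^{-3}$. Since $p_{2k}(0,0)\sim2/(\pi k)^2$,
$$\mathbf E\,\mathcal E(\alpha)\le\sum_{s,t}\mathbf EG(X(s),X(t))+C(l_0)m\sim\frac8{\pi^2}m\log m.$$
By (2.2) and Cauchy–Schwarz, $\mathbf E\operatorname{cap}(\mathcal S)\ge(\mathbf E\alpha(\mathcal S))^2/\mathbf E\mathcal E(\alpha)$. Let $m\to\infty$ and then $l_0\to\infty$, and compare with (R1). ∎

From now on, $\lambda=\lambda_d$ for unit weights and $\lambda=0$ for traversal weights.

## 4. The cut problem on the limiting tree

Start from the 4-regular tree, whose edges we call *links*. Each link carries an independent Brownian path, with covariance $I/d$ per unit time and an exponential duration $t_e$ of mean one. Let $D_e$ be its diameter and $\Delta_e$ its displacement, which changes sign with the orientation.

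Independently, with probability $\lambda$, split each vertex into two vertices of degree three. The two are joined by a *rung* with $t=D=\Delta=0$, and the four links are paired uniformly at random. Call the result $\mathbb T_\lambda$.

A *factor* is an isomorphism-invariant measurable function of $\mathbb T_\lambda$ seen from a vertex or an oriented edge. It is *local* if it depends on a bounded neighbourhood. Bounded continuous local factors are dense in $L^1$.

Write $\langle F\rangle$ for the expected sum of $F$ per link; there are two links per vertex of the original tree. A *flow* is an antisymmetric edge factor, and $\operatorname{div}$ denotes its total outflow. Mass transport gives $\langle\theta\nabla g\rangle=-\langle g\operatorname{div}\theta\rangle$. Define
$$\kappa=\inf_g\big\langle|\Delta\cdot v+\nabla g|\big\rangle,\qquad\sigma(\lambda)=\sqrt{2d}\,\kappa,$$
where the infimum is over bounded vertex factors. By rotation invariance, $\kappa$ does not depend on the unit vector $v$.

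**Proposition 4.1.**

*(a) There is a flow $\theta$ with $|\theta|\le1$, $\operatorname{div}\theta=0$ and $\langle\theta\Delta\rangle=\kappa v$.*

*(b) Every integrable vertex factor of mean zero is an $L^1$ limit of divergences of bounded flows.*

*(c) We have $\sigma(0)=2/3$, and $1/3\le\sigma(\lambda)\le2/3$ for all $\lambda$.*

*Proof.* (a) The number $\kappa$ is the $L^1$ distance from $\Delta\cdot v$ to the space of gradients. By the Hahn–Banach theorem,
$$\kappa=\max\{\langle\theta\,\Delta\cdot v\rangle:|\theta|\le1,\ \operatorname{div}\theta=0\}.\tag{4.1}$$
Average a maximizer over the map that negates the components of all paths orthogonal to $v$.

(b) A bounded factor orthogonal to all such divergences has zero gradient. Approximating it by local factors at two distant vertices shows that it is constant. Apply Hahn–Banach again.

(c) Let $\lambda=0$. The variables $\xi_e=\sqrt{2d}\,\Delta_e\cdot v$ have density $k(x)=\frac12e^{-|x|}$, which is the Green function of $1-\partial_x^2$. The logistic distribution function $F(x)=1/(1+e^{-x})$ solves the Allen–Cahn equation
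$$F''=F(1-F)(1-2F),\qquad\text{that is,}\qquad F-F''=3F^2-2F^3.$$
The right side of the second form is the distribution function of the median of three independent logistic variables. Hence that median plus an independent copy of $\xi$ is again logistic.

By Kolmogorov's extension theorem, on a larger probability space there is an invariant family of logistic variables satisfying
$$Y_{ab}=\xi_{ab}+M_{ba},\qquad M_{ba}=\operatorname{median}\{Y_{bc}:c\sim b,\ c\ne a\},$$
with $\xi_{ab},M_{ab},M_{ba}$ independent. Put
$$\theta_{ab}=\operatorname{sgn}(\xi_{ab}+M_{ba}-M_{ab})=\operatorname{sgn}(Y_{ab}-M_{ab}).$$
This is antisymmetric. It equals $1$ exactly when $Y_{ab}$ is one of the two largest of the four values at $a$. So it has zero divergence.

Let $g(a)$ be the second smallest value at $a$. If $\theta_{ab}=1$, then $g(a)=M_{ab}$ and $g(b)\ge Y_{ba}=M_{ab}-\xi_{ab}$. Thus $\theta(\xi+\nabla g)=|\xi+\nabla g|$. Any competitor $\theta'$ in (4.1) therefore satisfies
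$$\langle\theta'\xi\rangle=\langle\theta'(\xi+\nabla g)\rangle\le\langle|\xi+\nabla g|\rangle=\langle\theta\xi\rangle.$$
The conditional expectation of $\theta$ given the labelled tree is a competitor that attains this bound. Hence $\sigma(0)=\mathbb E[\xi\operatorname{sgn}(\xi+M-M')]$, with $M,M'$ independent medians.

Since $xk(x)=-2(k*k)'(x)$, integration by parts shows that this is four times the density at zero of the difference of two independent logistic variables. So
$$\sigma(0)=4\int F'(x)^2\,dx=4\int_0^1y(1-y)\,dy=\tfrac23.$$

For general $\lambda$, potentials that ignore the splitting give $\sigma(\lambda)\le2/3$. Half of an optimal flow for $\lambda=0$ extends to the rungs with $|\theta|\le1$, which gives $\sigma(\lambda)\ge1/3$. ∎

By (2.4), Lemma 3.2 and Proposition 4.1(c), the constant of Theorem 1 is
$$\beta_u^*=\kappa u/\sqrt n.$$

## 5. The skeleton of random interlacements

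### 5.1. Blocks, links and junctions

Let $\epsilon>0$ be small and $m=\lfloor\epsilon n\rfloor$. Cut each trajectory into **blocks** of $m$ steps, with an independent uniform phase. Let $\mathbb P^0$ be the Palm law of a typical block, called the root.

Two distinct non-consecutive blocks are in **contact** if they share a vertex. In the *block graph*, two blocks are adjacent if they are consecutive or in contact. A *cut step* of a block $X[0,m]$ is a step $(t,t+1)$ in it with $X[-m,t]\cap X[t+1,2m]=\emptyset$. A block is **free** if it has a cut step and no contact.

A **link** is a maximal sequence of consecutive free blocks. Links are almost surely finite. A **cluster** is a connected component of non-free blocks in the block graph. It is *huge* if its Euclidean diameter exceeds $N^{20}\sqrt m$.

Remove the first cut step of every free block. What remains consists of pieces interior to links and of one **cell** for each cluster. The cell is the cluster together with the adjacent parts of free blocks.

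*These cells and pieces are vertex-disjoint.* Indeed, two visits to one vertex lie either in blocks in contact, or in equal or consecutive blocks. In the latter case no cut step separates them. For the same reason, each removed step is the only traversal of its edge. The endpoints of removed steps in a cell are its **ports**.

A **junction** is a cluster with the following properties:

- it consists of exactly two blocks, which are in contact;
- each block has a cut step before its first visit and after its last visit to the other;
- its cell has diameter at most $\sqrt n$.

Because of these cut steps, an edge separates the four ports into two pairs exactly when it is a bottleneck of the two blocks. For unit weights, if there is a bottleneck, we choose one and split the cell there. Its two endpoints then also count as ports.

The **skeleton** has the clusters as vertices, with split junctions counted as two vertices joined by a rung. Its other edges are the links. Each link is labelled by its path, with time divided by $n$ and space by $\sqrt n$. A non-huge vertex $a$ gets a position $x_a$ in its cluster, the same for both halves of a split junction. All choices are translation covariant.

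Let $\langle F\rangle_u$ be $n/u$ times the expected sum of $F$ per lattice site. A vertex or edge is *$k$-regular* if its $k$-neighbourhood is a tree whose vertices all come from junctions.

**Proposition 5.1.** *One can choose $\epsilon=\epsilon(u)\to0$ so that the following hold as $u\to0$.*

*(a) If $F$ is a bounded, almost surely continuous factor depending on the $k$-neighbourhood, then $\langle F\mathbf 1_{k\text{-regular}}\rangle_u\to\langle F\rangle$. Edges that are not $k$-regular or have $|\Delta_e|>K$ contribute to $\langle1+|\Delta|\rangle_u$ an amount that vanishes as $u\to0$ and then $K\to\infty$.*

*(b) The root lies in a huge cluster with probability at most $n^{-10}$. If $\sqrt n\,\mathsf d_e$ is the sum of the diameters of the non-huge clusters at the ends of the link $e$, then $\langle\mathsf d\rangle_u\to0$.*

In the next three subsections $\epsilon$ is fixed and $u\to0$.

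### 5.2. Sums over runs

A **run** is a finite sequence of consecutive blocks. Runs are *separated* if no block of one equals, or is consecutive to, a block of another.

Take as reference measure independent walks whose starting points are weighted by counting measure. By (2.3) and the Mecke formula, $r$-tuples of separated runs of given lengths have a density $\Lambda$ with respect to it, and
$$\Big(\frac um\Big)^r\le\Lambda\le\prod_{j=1}^r\Big(\frac um+\sum_{i\ne j}G_m(\mathrm{end}_i,\mathrm{start}_j)\Big),\tag{5.1}$$
where
$$G_m(x,y)=\sum_{l\ge1}p_{lm}(x,y)\le Cm^{-d/2}\big(1+|x-y|/\sqrt m\big)^{2-d}.$$
Indeed, $\Lambda$ is a sum over the ways of distributing and ordering the runs along trajectories. The first run on a trajectory contributes $u/m$, and each later run contributes $G_m$. Since $u/m\sim\epsilon^{d/2-1}Nm^{-d/2}$, every factor in (5.1) is $(1+o(1))u/m$ as long as $r\le C\sqrt N$.

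By Lemma 3.1 and Gaussian tails, the following hold except with $\mathbb P^0$-probability smaller than any power of $1/n$. Within distance $N^{21}\sqrt m$ of the root, all blocks $b$ and all pairs of distinct non-consecutive blocks $b,b'$ satisfy
$$\operatorname{diam}b\le N\sqrt m,\qquad u\operatorname{cap}(b)\le2\epsilon,\qquad\frac um|b-b'|\le2\epsilon.\tag{5.2}$$
We impose (5.2) in the upper bounds below.

### 5.3. The local limit

Let $\mathbb B_\epsilon$ be the following tree. The root lies on a doubly infinite line of blocks, which carry independent Brownian paths of duration $\epsilon$. Each block has a Poisson$(\epsilon)$ number of new contacts, each with a block of a new independent line. Contacts carry independent bottleneck types, with the probabilities given by Lemma 3.2.

**Lemma 5.2.** *Under $\mathbb P^0$, the block graph with its rescaled paths and bottleneck types converges locally to $\mathbb B_\epsilon$. With high probability, every contact near the root has the cut steps required of a junction.*

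*Proof.* A *pattern* is a finite connected graph made of runs and prescribed contacts. We count its rooted embeddings with separated runs, weighted by a bounded continuous function of the paths and types.

Suppose the pattern is a tree. Use (5.1) and sum over the translation of each run relative to its parent. Each contact contributes $\frac um|b-b'|$, or $\frac umh_j$ if its type is prescribed. By Lemmas 3.1 and 3.2 and Donsker's theorem, the expected count converges to that of $\mathbb B_\epsilon$.

Next we show that the expected count tends to zero if the pattern has a cycle. Delete contacts until one cycle remains. Sum out the runs that are not on it, at the cost of bounded factors. By translation invariance we may put the root on the cycle. There are three cases.

*The cycle has one run.* Two non-consecutive blocks of a run meet with probability $O(\mathsf C_mm^{1-d/2})=o(1)$, by (2.1).

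*The cycle has two runs.* Extend both to $k$ blocks, with ranges $\mathcal R=\bigcup b_i$ and $\mathcal R'=\bigcup b'_j$. At most $\sum_{i,j}|b_i-b'_j|-|\mathcal R-\mathcal R'|$ translations produce two contacts. This has mean $k^2\mathsf A_m-\mathsf A_{km}=o(m/u)$.

*The cycle has at least three runs.* Fix one run, and consider times at which it meets its two neighbours.

- If these times differ by at least $\delta m$, sum over this run last. The first meeting costs $O(1)$. By the strong Markov property and (2.1), the second costs $o(1)$.
- Otherwise both times lie in one of $O(1/\delta)$ intervals of length $2\delta m$. Delete a third contact of the cycle. By Lemma 3.1, each of the two meetings costs $O(\delta)$, so the total is $O(\delta)$.

Letting $\delta\to0$ settles this case.

An embedding with non-separated runs is a separated embedding of a pattern with a cycle, so these are negligible too. Thus, given an embedded finite tree, the number of further contacts at its blocks has asymptotically Poisson factorial moments. Inclusion–exclusion gives the local convergence.

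Finally, contacts in the first or last $\delta m$ steps of a block have intensity $O(\delta)$. By (R2), both of these intervals contain cut steps with high probability. ∎

### 5.4. The size of clusters

Let $\mathsf D$ be the diameter of the cluster of the root, with $\mathsf D=0$ if the root is free.

**Lemma 5.3.** *If $\epsilon$ is small and $u\le u_0(\epsilon)$, then the cluster is huge with probability at most $n^{-10}$. Moreover $\mathbb E^0[\mathsf D^4;\text{not huge}]\le Cm^2$, with $C$ independent of $\epsilon$.*

*Proof. Step 1: geodesics are short.* Let $k_0=\lfloor\sqrt N\rfloor$ and $C\le k\le k_0$. We claim that, on the event (5.2), the cluster contains a geodesic $b_0,\dots,b_k$ from the root with probability at most $e^{-k}$. Geodesics here refer to the graph distance inside the cluster.

Each $b_i$ has a *defect*: it either has no cut step, or is in contact with some block $b_i'$. As the path is a geodesic, defects with $|i-j|\ge3$ involve different blocks. So we can select $ck$ defects such that blocks of different defects are never within five blocks of each other on a trajectory.

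Take all the blocks $b_i,b_i'$ and their neighbours in time, at most $6(k+1)$ blocks in all. Divide them into $r$ maximal runs, and choose a spanning tree of contacts between the runs. There are at most $C^k$ combinatorial types of such a tree with marked defects.

Expose the runs with parents first. In each run, begin with the *entry* block, which is the root or the block in contact with the parent. Then expose the blocks after it, and then those before it, moving outwards. By (5.1) and (5.2), each entry other than the root contributes a factor at most $4\epsilon$. The other blocks are simple random walk steps.

For a selected contact, consider whichever of its two blocks is exposed later. For a selected block without cut steps, consider that block. For all but $5r$ of the defects, this block is at least three blocks away from the entry of its run. Each such defect contributes a factor $o(1)$:

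- For a missing cut step, this is (R2).
- For a contact, condition on everything exposed before the preceding block. By (2.1) and (5.2), the probability of hitting one of those earlier blocks is at most $Ck\epsilon/(um^{d/2-1})=o(1)$.

These factors concern disjoint stretches of the walks, so they multiply. The probability is therefore at most
$$C^k\max_{r\ge1}(4\epsilon)^{r-1}\epsilon^{(ck-5r)_+}\le e^{-k}.$$

*Step 2: the moment bound.* The same summation bounds by $C^ke^{-ck^2}$ the probability that a block within graph distance $k$ of the root has diameter larger than $k\sqrt m$. Hence $\mathsf D>4k^2\sqrt m$ has probability at most $Ce^{-k}$ for $k\le k_0$. Since $N^{80}e^{-k_0}\to0$, the moment bound follows.

*Step 3: huge clusters.* A huge cluster crosses the spheres of radii $jN^{10}\sqrt m$ for $1\le j\le N^2$. Near each sphere it contains a geodesic of length $k_0$. By (5.2), the corresponding patterns are at mutual distance at least $N^{10}\sqrt m/2$. The decay of $G_m$ keeps every factor in (5.1) below $2u/m$, so the sums for the different patterns factorize. After summing over its starting point, each pattern contributes at most $N^{13d}e^{-k_0}\le e^{-1}$. The total is at most $Ce^{-N^2}$, which is smaller than any power of $1/n$. ∎

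*Proof of Proposition 5.1.* For fixed $\epsilon$, Lemma 5.2 shows that the averages in (a) converge to those of the skeleton of $\mathbb B_\epsilon$. The unbounded weight $|\Delta_e|$ is harmless, because it is at most a sum over the blocks of $e$ of uniformly integrable variables.

In $\mathbb B_\epsilon$, the number of blocks in a link is geometric with parameter $1-e^{-\epsilon}$. As $\epsilon\to0$, the cluster at the end of a link is a junction with probability tending to one. So this skeleton converges locally to $\mathbb T_\lambda$, with $|\Delta_e|$ bounded in $L^2$.

The root is non-free with probability at most $2\epsilon$, and each block borders at most two links. Lemma 5.3 and Hölder's inequality give
$$\langle\mathsf d\rangle_u\le C\epsilon^{-1}\cdot\epsilon^{1/2}\cdot\epsilon^{3/4}=C\epsilon^{1/4}.$$
A diagonal argument produces $\epsilon(u)$. ∎

## 6. Upper bound on the flow constant

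**Proposition 6.1.** *Uniformly in $v$, we have $\beta_u(v)\le(1+o(1))\beta_u^*$.*

*Proof.* By compactness it suffices to treat directions $v_u\to v$. Choose a bounded continuous $k$-local factor $g$ with $\langle|\Delta\cdot v+\nabla g|\rangle\le\kappa+\eta$. Use it at the $k$-regular vertices of the skeleton, and set $g=0$ at the others. Define $f:\mathbb Z^d\to\mathbb R$ as follows.

- On the cell or half-cell of a non-huge vertex $a$, put $f=x_a\cdot v_u+\sqrt n\,g(a)$.
- On the cells of huge clusters, and off $\mathcal I^u$, put $f(x)=x\cdot v_u$.
- On the pieces interior to a link, give $f$ its value at the first port of that link.

Only three kinds of edges have $c_e\nabla f(e)\ne0$: the last removed step of a link, a bottleneck, and an edge in a huge cell. A link or rung without huge ends costs at most $\sqrt n\,(|\Delta_e\cdot v_u+\nabla g|+\mathsf d_e)$. Huge clusters add at most $Cm$ per block. By Proposition 5.1, the mean total variation per site satisfies
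$$\sum_{i=1}^d\mathbb E\big[c_{\{0,e_i\}}|f(e_i)-f(0)|\big]\le\frac u{\sqrt n}(\kappa+\eta+o(1))+Cun^{-10}.\tag{6.1}$$

Truncate the stationary field $f(x)-x\cdot v_u$ to $[-K,K]$. By dominated convergence, the left side of (6.1) is the limit as $K\to\infty$ of the same quantity for the truncated function $f_K$.

For $t$ uniform in $[0,h]$, use the set $\{f_K<t\}$ inside the cube that defines $\tau_R(v_u)$. Restoring the boundary condition has expected cost at most $C(h+K)R^{d-2}$. By the coarea formula, the remaining expected cost is at most $(1+C(K+1)/h)R^{d-1}$ times the mean total variation of $f_K$. Let $R$, $h$ and $K$ tend to infinity in this order. ∎

## 7. A local lower bound

Let $L$ be an integer with $L/\sqrt n\to M$. Put $Q_z=Lz+[0,L)^d$, and let $Q_z^+$ be the concentric cube of side $7L$. Fix a smooth probability density $\psi$, supported in $[-2,2]^d$ and positive on $[-1,1]^d$, and let $\psi_L=L^{-d}\psi(\cdot/L)$. With $x_e$ the midpoint of $e$, define for $S\subset\mathbb Z^d$
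$$\phi_S(y)=\frac1u\sum_{x\in S}\mu(x)\psi_L(y-x),\qquad W_S(y)=\frac1{\beta_u^*}\sum_{e\in\partial S}c_e\psi_L(y-x_e),$$
$$T_S(z)=\frac{w(S;Q_z^+)}{\beta_u^*L^{d-1}}.$$
Note that $\beta_u^*L^{d-1}\sim\kappa M^{d-1}N$.

Call $Q_z$ **$(\delta,c_0,\zeta)$-good** if the following hold for all $S\subset\mathbb Z^d$ and all $y\in Q_z$:

- **(G1)** $\mu(Q_z^+)\le2u|Q_z^+|$ and $|\phi_{\mathbb Z^d}(y)-1|\le\zeta$;
- **(G2)** if $\phi_S(y)\in[\delta,1-\delta]$, then $T_S(z)\ge c_0$;
- **(G3)** $|\nabla\phi_S(y)|\le W_S(y)+\zeta(1+T_S(z))/L$.

**Proposition 7.1.** *For every $\delta>0$ there is $c_0>0$ with the following property. For every $\zeta>0$ and all sufficiently large $M$,*
$$\liminf_{u\to0}\mathbb P\big(Q_0\text{ is }(\delta,c_0,\zeta)\text{-good}\big)\ge1-\zeta.$$

Property (G1) holds with high probability, by (2.5) applied to a fine partition of $Q_0^+$. We prove the other two in turn.

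### 7.1. Expansion

**Lemma 7.2.** *For each $\delta>0$ there are $D$ and $M_0$ with the following property. Let $Q$ be a cube of side $L_0\sim M_1\sqrt n$, with $M_1\ge M_0$ fixed, and let $DQ$ be its concentric dilate. There is $c>0$ such that, with high probability, $w(S;DQ)\ge cN$ for every $S$ with*
$$\min\{\mu(Q\cap S),\mu(Q\setminus S)\}\ge\delta u|Q|.$$

*Proof.* Let $\Pi$ be the family of trajectories hitting $Q$, each followed from its first entrance to $Q$ until it leaves $DQ$. Its mean size is $\Lambda\asymp M_1^{d-2}N$, which tends to infinity.

The *mass* $t_\omega$ of a path is its time in $Q$ divided by $L_0^2$. It has bounded moments. Define $\delta_1\asymp\delta$ by $\delta u|Q|=4\delta_1\Lambda L_0^2$. The visits to $Q$ made after leaving $DQ$ have mean total mass at most $CD^{2-d}\Lambda$. For large $D$, their mass is at most $\delta_1\Lambda$ with high probability.

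Colour the paths red, blue and grey so that no red path meets a blue one. Let $Y$ be the minimum over such colourings of
$$\#\text{grey}+(2\delta_1\Lambda-\text{red mass})_++(2\delta_1\Lambda-\text{blue mass})_+.$$
Adding a path $\omega$ changes $Y$ by at most $1+t_\omega$. The Poincaré inequality for Poisson processes gives $\operatorname{Var}Y\le C\Lambda$. We show that $\mathbb P(Y\ge c_1\Lambda)\ge1/2$ for some $c_1>0$. It follows that $Y\ge c_1\Lambda/2$ with high probability.

Put each path in a subfamily $\Pi'$ independently with probability $\alpha$. Let $\mu'$ be the occupation measure of $\Pi'$ in $Q$. Since $\sum_{|x|\le CL_0}G(0,x)^2\le Cun$ for small $u$,
$$\mathbb E\,\mathcal E(\mu')\le C(\alpha u)^2L_0^{d+2}+C\alpha uL_0^d\cdot un\le C(\alpha u)^2L_0^{d+2},$$
provided $M_0^2\ge1/\alpha$. With probability at least $9/10$, we have $\mathcal E(\mu')\le C(\alpha u)^2L_0^{d+2}$ and $|\Pi'|\le2\alpha\Lambda$.

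On this event, (2.2) shows that every subfamily of $\Pi'$ of mass at least $\alpha\delta_1\Lambda/2$ has a range in $Q$ of capacity at least $c\delta_1^2L_0^{d-2}$. A walk from $Q$ then hits two given such ranges before leaving $DQ$ with probability at least $c\delta_1^4$.

The family $\Pi\setminus\Pi'$ is independent of $\Pi'$. So it contains at least $c_2\Lambda$ paths hitting both ranges, except with probability $e^{-c_2\Lambda/4}$. Here $c_2=c\delta_1^4$ does not depend on $\alpha\le1/2$. There are at most $4^{2\alpha\Lambda}$ pairs of subfamilies. For small $\alpha$, the conclusion therefore holds with high probability for all pairs at once.

Let $c_1=\min\{\delta_1,c_2\}$. If $Y<c_1\Lambda$, choose an optimal colouring as a function of $\Pi$ alone. Its red and blue masses exceed $\delta_1\Lambda$. By Chebyshev's inequality, both colours keep mass $\alpha\delta_1\Lambda/2$ in $\Pi'$ with high probability. But the $c_2\Lambda$ paths meeting both colours must be grey, which is a contradiction. Thus $\mathbb P(Y<c_1\Lambda)\le1/10+o(1)$.

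Now let $S$ be as in the statement. Colour the paths inside $S$ red, those outside $S$ blue, and the rest grey. With high probability no vertex of $DQ$ is visited by more than $d$ trajectories, since $|DQ|u^{d+1}\to0$. So $\#\text{grey}\le d\,w(S;DQ)$.

Suppose $\#\text{grey}\le c_3\Lambda$, with $c_3<c_1/2$ small. With high probability $\sum t_\omega^2\le C\Lambda$, so Cauchy–Schwarz bounds the grey mass by $\delta_1\Lambda$. The red and blue masses are then at least $2\delta_1\Lambda$. This gives $Y\le c_3\Lambda$, a contradiction. ∎

*Proof of (G2).* We may assume $\zeta\le\delta/2$. If $\phi_S(y)\in[\delta,1-\delta]$, then $S$ and its complement both have $\mu$-mass at least $c\delta uL^d$ in the cube of side $5L$ concentric with $Q_0$.

Cover that cube by a grid of small cubes of side $L_0\sim M_0\sqrt n$. Call a small cube *mixed* if $S$ and its complement both have at least a fraction $c'\delta$ of the mass of its triple, where $c'$ is a small constant. With high probability, (2.5) and Lemma 7.2 hold for all these cubes and their triples.

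If a fraction $c'\delta$ of the small cubes is mixed, there are at least $c(\delta)(M/M_0)^{d-1}$ mixed cubes. Otherwise, $S$ has the majority in a fraction at least $c\delta$ of the small cubes, and so does its complement. The isoperimetric inequality in a box of $\mathbb Z^d$ then gives $c(\delta)(M/M_0)^{d-1}$ adjacent pairs with opposite majorities, and these cubes are mixed.

Each mixed cube has boundary weight $cN$ in its $3D$-dilate, and these dilates have bounded overlap. Hence $w(S;Q_0^+)\ge c(\delta)M^{d-1}N$, with $c(\delta)$ independent of large $M$. ∎

### 7.2. Calibration

*Proof of (G3).* Under (G1) we have $|\nabla\phi_S|\le C/L$. So it suffices to bound $-v\cdot\nabla\phi_S(y)$ for $v$ in a finite net. Fix such a $v$.

Measure space in units of $\sqrt n$ and put $\chi(x)=\psi((y-x)\sqrt n/L)$. Then $|\nabla\chi|\le C/M$ and $|\nabla^2\chi|\le C/M^2$. Write $w=w(S;Q_0^+)$. We must show that, with probability close to one, for all $S$ and $y$,
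$$\frac\kappa n\sum_{x\in S}\mu(x)\,\partial_v\chi(x)\le\sum_{e\in\partial S}c_e\chi(x_e)+c\zeta\,(M^{d-1}N+w).\tag{7.1}$$

*Choice of flows.* Let $\theta$ be as in Proposition 4.1(a). The vector-valued factor
$$F(a)=\tfrac12\sum_{e\text{ out of }a}(\theta_e\Delta_e-\kappa t_ev)$$
has mean zero. Given $\zeta_1>0$, Proposition 4.1(b) provides a bounded continuous local vector-valued flow $\xi$ with $\langle|F-\operatorname{div}\xi|\rangle\le\zeta_1$.

Next take $M$ large. Choose a continuous local flow $\tilde\theta$ with $|\tilde\theta|\le1$ and $\langle|\tilde\theta-\theta|(1+|\Delta|)\rangle\le M^{-2}$. Let $k$ exceed the ranges of $\xi$ and $\tilde\theta$.

Call a skeleton edge *usable* if it is $k$-regular and $t_e,D_e\le\sqrt M$. Transfer $\tilde\theta$ and $\xi$ to the usable edges, and set them to zero elsewhere. Let $\tilde F(a)$ be defined like $F(a)$, with $\tilde\theta$ and usable edges only. Let $t(a)$ be half the total duration of the usable edges at $a$.

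The variables $t_e,D_e$ have exponential tails. So by Proposition 5.1, for small $u$,
$$\langle|\operatorname{div}\tilde\theta|\rangle_u\le CM^{-2},\qquad\langle|\tilde F-\operatorname{div}\xi|\rangle_u\le2\zeta_1,\qquad\langle t\,\mathbf 1_{\text{usable}}\rangle_u\ge1-M^{-1}.\tag{7.2}$$
Below, $\mathcal O(b)$ denotes a term bounded in absolute value by a random variable that does not depend on $S$ or $y$ and has mean at most $Cb$. Sums over $Q_0^+$ have mean $CM^dN\langle\cdot\rangle_u$.

*From $S$ to a cut of the skeleton.* At a vertex $a$ coming from a junction, let $\mathsf s(a)\in\{0,1\}$ be a majority value of $\mathbf 1_S$ on its ports. The number of ports that disagree with $\mathsf s(a)$ is at most the weight of $\partial S$ inside the cell or half-cell.

For one disagreeing port, this is connectivity. Two disagreeing ports require an unsplit junction. There a cut separating two pairs of ports has weight at least two: for unit weights because there is no bottleneck, and for traversal weights by parity.

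If the two ports of a link or rung disagree, then $\partial S$ contains an edge between them. All the edges used in these bounds are distinct. Writing a bar for the average over the two ends of an edge, we get
$$\sum_{e\text{ usable}}\bar\chi_e|\nabla\mathsf s(e)|\le\sum_{e\in\partial S}c_e\chi(x_e)+CM^{-1/2}w.\tag{7.3}$$
Similarly, the usable edges near the support of $\chi$ satisfy $\sum|\nabla\mathsf s(e)|\le w$.

*Summation by parts.* We have
$$\sum_e\tilde\theta_e\nabla(\chi\mathsf s)(e)=-\sum_a\chi(x_a)\mathsf s(a)\operatorname{div}\tilde\theta(a),\qquad\nabla(\chi\mathsf s)=\bar\chi\nabla\mathsf s+\bar{\mathsf s}\nabla\chi.$$
Expand the increment of $\chi$ along each edge at its two ends. The errors in position are negligible by Proposition 5.1(b). With (7.2), this gives
$$\sum_a\mathsf s(a)\nabla\chi(x_a)\cdot\big(\kappa t(a)v+\tilde F(a)\big)\le\sum_{e\text{ usable}}\bar\chi_e|\nabla\mathsf s(e)|+\mathcal O(M^{d-2}N).\tag{7.4}$$
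Replacing $\tilde F$ by $\operatorname{div}\xi$ costs $\mathcal O(\zeta_1M^{d-1}N)$. A second summation by parts bounds the resulting term by $\|\xi\|_\infty\big(CM^{-1}w+\mathcal O(M^{d-2}N)\big)$.

It remains to compare $\kappa\sum_a\mathsf s(a)t(a)\partial_v\chi(x_a)$ with the left side of (7.1). Consider a usable link such that no edge of $\partial S$ lies in it or in its end cells. On that link, $\mathbf 1_S$ is constant and equals the label of both ends. Taylor's formula shows that these links produce a total error $\mathcal O(M^{d-2}N)$.

There are at most $Cw$ other usable links, and they produce an error at most $CM^{-1/2}w$. By the last bound in (7.2), the steps outside usable links produce an error $\mathcal O(M^{d-2}N)$.

Combining these bounds with (7.3) and (7.4), the error in (7.1) is at most
$$C(1+\|\xi\|_\infty)M^{-1/2}w+\mathcal O\Big(\big(\zeta_1+(1+\|\xi\|_\infty)M^{-1}\big)M^{d-1}N\Big).$$
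Choose $\zeta_1$ small and then $M$ large. Markov's inequality and a union bound over the net complete the proof of Proposition 7.1. ∎

## 8. Lower bound on the flow constant and isoperimetry

### 8.1. Multi-scale renormalization

Two cubes $Q_z$ are adjacent if their closures meet. The next lemma says that connected sets containing many bad cubes are rare.

**Lemma 8.1.** *For $s,\eta\in(0,1/4)$ there is $p>0$ with the following property. Assume $uL^{d-2}\ge1$. Let $A_z$ be the translates of an increasing or decreasing event that depends on the counts of the edges meeting $Q_z^+$. Assume $\mathbb P^{u'}(A_z)\le p$ for all $u'\in[(1-s)u,(1+s)u]$.*

*Let $\mathcal W$ be the union of the bounding boxes of all finite connected sets $\Gamma$ of cubes in which $A_z$ occurs for more than $\eta|\Gamma|$ cubes. Then $\mathbb P^u(Q_0\subset\mathcal W)\le\eta$.*

*Proof.* Put $h=2d+1$ and $J=2h+1$. Let $r_0$ be large and $r_{j+1}=r_j^h$. Partition the lattice of cubes into nested $j$-boxes of side $r_j$. A $0$-box is bad if some $A_z$ occurs in it. A $(j+1)$-box is bad if it contains $J$ bad $j$-boxes at mutual distance at least $r_j^2$. These events are monotone in the same direction as $A_z$.

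Let $q_j$ be the largest probability that a $j$-box is bad, over intensities within $2^{-j}su$ of $u$. Lemma 2.1 gives
$$q_{j+1}\le r_{j+1}^{dJ}\big(q_j^J+Ce^{-cs2^{-j}r_j^{d-2}}\big).$$
With $p=r_0^{-2hd-d}$, induction yields $q_j\le r_j^{-2hd}$.

Let $\Gamma$ be connected with $r_k\le|\Gamma|<r_{k+1}$, where $k=0$ if $|\Gamma|<r_1$. Suppose that $\Gamma$ meets no bad $k$-box. Then each occurrence of $A_z$ in $\Gamma$ lies in a bad $j$-box inside a good $(j+1)$-box, for some $j<k$.

The bad $j$-boxes of a good $(j+1)$-box contain at most $Cr_j^{2d}$ cubes. The set $\Gamma$ meets at most $C|\Gamma|/r_{j+1}$ boxes of level $j+1$. So the number of occurrences is at most $C|\Gamma|\sum_jr_j^{-1}\le\eta|\Gamma|$.

Hence $Q_0\subset\mathcal W$ forces, for some $k$, a bad $k$-box within distance $Cr_{k+1}$ of the origin. This has probability at most $C\sum_kr_{k+1}^dq_k\le\eta$ for large $r_0$. ∎

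### 8.2. From cuts to hypersurfaces

**Proposition 8.2.** *Let $\eta>0$. For $u\le u_0(\eta)$ and $R\ge R_0(u,\eta)$, the following holds with probability at least $1-\eta$. For every $S\subset[-R,R]^d\cap\mathbb Z^d$ with $w(S)\le\eta^{-1}\beta_u^*R^{d-1}$, there is a bounded set $E\subset\mathbb R^d$ with smooth boundary such that*
$$\operatorname{Per}(E)\le(1+\eta)\,w(S)/\beta_u^*,\tag{8.1}$$
*and, for every convex set $A\subset[-3R,3R]^d$,*
$$\Big|\varrho_u^{-1}\,|(S\triangle A)\cap\mathcal I^u|-\operatorname{Vol}(E\triangle A)\Big|\le\eta R^d.\tag{8.2}$$

*Proof. Step 1: monotone events.* Choose $\delta$ small in terms of $\eta$. Let $2c_0$ be the constant of Proposition 7.1 for $\delta/4$. Then choose $\zeta$ and $\eta'$ much smaller than $\delta$, $c_0\delta$ and $\eta\delta$. Let $s$ be a small multiple of $\zeta$.

Let $U_z$ be the event that some configuration $\ell'\le\ell$ makes $Q_z$ a $(\delta/2,c_0,\zeta/2)$-good cube and has $\mu'(Q_z^+)\ge(1-2s)u|Q_z^+|$. Let $V_z$ be the event $\mu(Q_z^+)\le(1+2s)u|Q_z^+|$. Then $U_z$ is increasing and $V_z$ is decreasing.

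On $U_z\cap V_z$, passing from $\ell'$ to $\ell$ changes $\phi_S$ and $L\nabla\phi_S$ by at most $Cs$. It can only increase $W_S$ and $T_S$. So $Q_z$ is $(\delta,c_0,\zeta)$-good, and we simply call it good.

Apply Proposition 7.1 at level $(1-s)u$, which changes the normalizations by factors $1+O(s)$. Apply (2.5) at the levels $(1\pm s)u$. For large $M$ and small $u$, both $U_z^c$ and $V_z^c$ then satisfy the hypothesis of Lemma 8.1 with parameters $s,\eta'$. Let $\mathcal W$ be the union of the two resulting sets. It contains every cube that is not good.

*Step 2: the hypersurface.* In the definition of $\phi_S$, discard the mass of every cube with $\mu(Q_z)>2u|Q_z^+|$. This does not alter $\phi_S$ on good cubes, and it ensures $|\nabla\phi_S|\le C/L$ everywhere. Put $P=w(S)/\beta_u^*$.

Let $\Gamma$ be the set of cubes containing a point where $\phi_S\in[\delta,1-\delta]$. Let $\Gamma'$ be the union of the components of $\Gamma$ in which all but a fraction $2\eta'$ of the cubes are good. The bounding boxes of the other components lie in $\mathcal W$.

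We have $\sum_zT_S(z)\le CPL^{1-d}$ and $\int W_S=P$. Property (G2) gives
$$L^{d-1}|\Gamma'|\le CP/c_0.\tag{8.3}$$
Using (G3) on the good cubes of $\Gamma'$ and the bound $C/L$ on the others,
$$\int_{\Gamma'}|\nabla\phi_S|\le P+C\zeta P+C(\zeta+\eta')L^{d-1}|\Gamma'|\le(1+\delta)P.$$
By the coarea formula and Sard's theorem, there is a regular value $t\in(\delta,1-\delta)$ such that $\{\phi_S=t\}\cap\Gamma'$ has area at most $(1+\delta)P/(1-2\delta)$.

The level set $\{\phi_S=t\}$ is a finite union of compact connected hypersurfaces, each lying in one component of $\Gamma$. The set $\{\phi_S>t\}$ consists of the points enclosed by an odd number of them. Let $E$ be the set of points enclosed by an odd number of those lying in $\Gamma'$. Then (8.1) holds, and $E$ agrees with $\{\phi_S>t\}$ outside $\mathcal W$.

*Step 3: volumes.* Call a cube meeting $[-3R,3R]^d$ *exceptional* if it lies in $\mathcal W\cup\Gamma'$, or meets $\partial A$, or has $|\mathcal I^u\cap Q_z|$ outside $(1\pm\delta)\varrho_uL^d$. By (8.3), only $O((R/L)^{d-1})$ cubes lie in $\Gamma'$ or meet $\partial A$.

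By Lemma 8.1, (2.5) and Markov's inequality, the following two bounds hold with probability at least $1-\eta$, for all $S$ and $A$:

- there are at most $C\delta(R/L)^d$ exceptional cubes;
- $\sum_z\mu(Q_z)^2\le C\eta^{-1}(uL^d)^2(R/L)^d$, summing over the cubes meeting $[-3R,3R]^d$.

By Cauchy–Schwarz, the exceptional cubes then contain at most $C\sqrt{\delta/\eta}\,uR^d$ vertices of $\mathcal I^u$.

Any other cube is good and lies outside $\Gamma$. Either it is contained in $E$ and $\phi_{S^c}\le2\delta$ on it, or it is disjoint from $E$ and $\phi_S\le\delta$ on it. Since $\psi>0$ on $[-1,1]^d$, it contains at most $C\delta uL^d$ vertices of $(S\triangle E)\cap\mathcal I^u$. Summing over the cubes gives (8.2). ∎

### 8.3. Proofs of Theorems 1 and 2

Let $A$ be a convex polytope with faces $F_i$ and normals $v_i$. Tile each face of $RA$, away from its rim, by cubes of side $\sqrt R$ separated by gaps of bounded width. In each cube, use a minimizer from the definition of $\tau_{\sqrt R}(v_i)$. This gives a random set $S_R$ that agrees with $RA$ except within distance $C\sqrt R$ of its boundary. As $R\to\infty$,
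$$\mathbb E\,w(S_R)\le\Big(\sum_i\beta_u(v_i)\operatorname{Area}(F_i)+o(1)\Big)R^{d-1}.\tag{8.4}$$

*Proof of Theorem 1.* Let $A$ be a centred unit cube with normals $\pm v_1,\dots,\pm v_d$, where $v_1=v$. In what follows, $o(1)$ refers to $R\to\infty$ and then $u\to0$.

By (8.4), Proposition 6.1 and Markov's inequality, Proposition 8.2 applies to $S_R$, with $R$ replaced by a constant multiple. With probability $1-o(1)$, it gives a set $E$ with $\operatorname{Vol}(E\triangle RA)=o(1)R^d$. Lower semicontinuity of the perimeter and (8.1) yield $w(S_R)\ge(2d-o(1))\beta_u^*R^{d-1}$.

Taking expectations and using (8.4), we find
$$\sum_{i=1}^d\beta_u(v_i)\ge(d-o(1))\beta_u^*,$$
uniformly in the frame. By Proposition 6.1, each term is at most $(1+o(1))\beta_u^*$. Hence each is asymptotic to $\beta_u^*$. ∎

*Proof of Theorem 2.* Put $P_V=d\,\omega_d^{1/d}V^{(d-1)/d}$. Apply Proposition 8.2, taking $A=\emptyset$ in (8.2), together with the Euclidean isoperimetric inequality. With probability $1-o(1)$, every admissible set $S$ satisfies
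$$w(S)\ge(P_V-o(1))\beta_u^*R^{d-1}.$$

Now take a polytope $A\subset(-1,1)^d$ with volume larger than $V$ and perimeter arbitrarily close to $P_V$. By (2.5), the set $S_R\cap\mathcal I^u$ is admissible with probability tending to one as $R\to\infty$. By (8.4) and Proposition 6.1, its expected weight matches the lower bound just obtained, up to an arbitrarily small relative error. Markov's inequality then gives the matching upper bound in probability. This proves the first assertion.

For a minimizer $S$, the set $E$ has volume at least $(V-o(1))R^d$ and perimeter at most $(P_V+o(1))R^{d-1}$. The quantitative isoperimetric inequality [FMP] states that the normalized $L^1$ distance from a set to the nearest ball of equal volume is at most a constant times the square root of its isoperimetric deficit. So $\operatorname{Vol}(E\triangle B)=o(1)R^d$ for some ball $B$ of volume $VR^d$. Applying (8.2) with $A=B$ gives the second assertion. ∎
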